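\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\IMG}{IMG}
\DeclareMathOperator{\Hamm}{Hamm}

\begin{document}

\title{Permutation stability and the activity of groups acting on rooted trees}
\author{Claude}
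\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated, amenable, weakly branch group of bounded activity is permutation stable. We deduce the stability of the Basilica group and of the iterated monodromy group of every post-critically finite polynomial. The bound on the activity is sharp: for any function tending to infinity, there is a finitely generated, amenable, just-infinite branch group whose activity grows no faster than this function and which is not permutation stable.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about approximate actions of groups of automorphisms of rooted trees. Maps $\sigma_n\colon G\to\Sym(d_n)$ form an \emph{approximate homomorphism} if
\[\lim_{n\to\infty}d_{\Hamm}(\sigma_n(gh),\sigma_n(g)\sigma_n(h))=0\quad\text{for all }g,h\in G,\]
where $d_{\Hamm}$ is the normalized Hamming distance. The group $G$ is \emph{permutation stable} if for every such sequence there are homomorphisms $\kappa_n\colon G\to\Sym(d_n)$ with $d_{\Hamm}(\sigma_n(g),\kappa_n(g))\to0$ for all $g\in G$. The study of this property began with Glebsky--Rivera \cite{GR} and Arzhantseva--P\u aunescu \cite{AP}.

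For finitely generated amenable groups, Becker--Lubotzky--Thom \cite{BLT} showed that stability holds exactly when every invariant random subgroup (IRS) is co-sofic; see Section \ref{sec:prelim} for the definitions. This criterion has been verified for virtually polycyclic groups \cite{BLT}, for lamplighter groups \cite{LL1}, and for various diagonal products of finite groups \cite{LL2,Br,AL}.

Beyond the elementary amenable groups, the basic examples of residually finite amenable groups act on rooted trees, and \cite{BLT} asked whether the first Grigorchuk group is stable. Zheng \cite{Zh} showed that it is. More generally, she proved that all IRS's of a just-infinite branch group are co-sofic, under a contraction assumption and a bounded activity assumption. This leaves out many of the standard examples, most notably the Basilica group \cite{GZ,BV}, which is neither branch nor just-infinite. Zheng showed that its ergodic IRS's with clopen fixed point sets are atomic, but to our knowledge its stability has remained open.

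We determine how much of these hypotheses is needed. The \emph{activity} of a tree automorphism, introduced by Sidki \cite{Sid}, counts its nontrivial sections on each level (Definition \ref{defn:activity}). We show that contraction and just-infiniteness can be dropped, and that branch can be relaxed to weakly branch.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated weakly branch group of bounded activity. Then every IRS of $G$ is co-sofic. In particular, if $G$ is amenable, then it is permutation stable.
\end{thm}

No self-similarity is assumed, and the tree may have unbounded valency. Our main application is to groups coming from complex dynamics, among which the Basilica group is $\IMG(z^2-1)$.

\begin{thm}\label{thm:img}
The iterated monodromy group of every post-critically finite complex polynomial of degree at least two is permutation stable. In particular, the Basilica group is permutation stable.
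\end{thm}

The remaining hypothesis, on the activity, cannot be weakened to any unbounded rate of growth, even for just-infinite branch groups.

\begin{thm}\label{thm:sharp}
Let $\varphi\colon\bN\to[1,\infty)$ tend to infinity. There is a finitely generated, amenable, just-infinite branch group $G$, acting on the $7$-regular rooted tree, such that every element of $G$ has activity $O(\varphi(n))$ and $G$ is not permutation stable.
\end{thm}

\subsection*{Comments on the proofs}
Like Zheng's theorem, Theorem \ref{thm:main} starts from her double commutator lemma for IRS's. We add two ingredients. The first is that bounded activity forces every proper quotient of $G$ to be virtually nilpotent. For the Basilica group this is a theorem of Francoeur \cite{Fr}, while a general weakly branch group can even have free quotients \cite{Pet}. Our argument uses the fact that the orbital Schreier graphs have cuts of bounded size, which is familiar from proofs of recurrence \cite{JNS}. The second is that, almost surely, each element of an IRS acts trivially near the fixed point set of the IRS. The group in Theorem \ref{thm:sharp} is designed so that this fails, for an IRS whose fixed point set comes from independent percolation on the tree. We do not know whether Theorem \ref{thm:main} holds for all level-transitive groups of bounded activity.

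\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects what we need about IRS's. Section \ref{sec:trees} reviews groups acting on rooted trees and gives a more precise form of Theorem \ref{thm:main}, which is proved in Section \ref{sec:proof}. Theorem \ref{thm:img} and other applications are in Section \ref{sec:applications}. The example of Theorem \ref{thm:sharp} is constructed in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

We write $K'$ for the commutator subgroup of a group $K$. A subgroup is \emph{separable} if it is an intersection of finite index subgroups, and \emph{almost normal} if its normalizer has finite index. By a theorem of Mal'cev, every subgroup of a finitely generated virtually nilpotent group is separable \cite[5.4.16]{Rob}.

\subsection{Preliminaries on IRS's}

Let $G$ be a finitely generated group, and let $\Sub(G)\subseteq\{0,1\}^G$ be the compact space of its subgroups.

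\begin{defn}
An \emph{IRS} of $G$ is a conjugation invariant Borel probability measure on $\Sub(G)$ \cite{AGV}. It is \emph{co-sofic} if it is a weak$^*$ limit of IRS's concentrated on finite index subgroups.
\end{defn}

The co-sofic IRS's form a closed convex set. By the Krein--Milman theorem, all IRS's are co-sofic as soon as the ergodic ones are. The link with stability is the following result, which has a second proof, through sofic approximations of orbit equivalence relations, in \cite{HKE}.

\begin{thm}[{\cite[Theorem 1.3]{BLT}}]\label{thm:BLT}
A finitely generated amenable group is permutation stable if and only if all of its IRS's are co-sofic.
\end{thm}

Both parts of the next lemma go back to the treatment of polycyclic groups and Abels' groups in \cite{BLT}.

\begin{lemm}\label{lem:separable}
Let $\Theta$ be an IRS of a finitely generated group $G$.
\begin{enumerate}[(i)]
\item If $\Theta$-almost every subgroup is separable, then $\Theta$ is co-sofic.
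\item Let $A\le G$ be finitely generated, and let $z\in G$ belong to every finite index subgroup containing $A$. If $\Theta(\{H:A\le H,\ z\notin H\})>0$, then $\Theta$ is not co-sofic.
\end{enumerate}
\end{lemm}

\begin{proof}
(i): Let $G(k)$ be the intersection of all subgroups of index at most $k$. It is normal and of finite index. The map $H\mapsto HG(k)$ is Borel and equivariant, so it sends $\Theta$ to an IRS concentrated on finite index subgroups. If $H$ is separable, then $HG(k)$ decreases to $H$. By dominated convergence these IRS's tend to $\Theta$.

(ii): The set $\{H:A\le H,\ z\notin H\}$ is clopen and contains no subgroup of finite index. So it is null for every co-sofic IRS.
\end{proof}

\section{Background on groups acting on rooted trees and Theorem \ref{thm:main}}\label{sec:trees}

Let $X_1,X_2,\dots$ be finite sets with at least two elements each. The associated rooted tree $T$ has levels $V_n=X_1\times\dots\times X_n$ and boundary $\partial T=\prod_nX_n$. For $\xi\in\partial T$ we write $\xi_n\in V_n$ for its prefix of length $n$. A vertex $v$ determines the cylinder $[v]$ of rays through $v$, and we put $[U]=\bigcup_{v\in U}[v]$ for $U\subseteq V_n$. The \emph{section} $g|_v$ of $g\in\Aut(T)$ at $v\in V_n$ is the automorphism of the tree associated to $X_{n+1},X_{n+2},\dots$ defined by $g(vw)=g(v)\,g|_v(w)$. Sections satisfy
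\begin{equation}\label{eq:cocycle}
(gh)|_v=g|_{h(v)}\,h|_v .
\end{equation}

\begin{defn}\label{defn:activity}
The \emph{activity} of $g$ is the function $\theta_g(n)=|\{v\in V_n:g|_v\ne1\}|$. A group $G\le\Aut(T)$ has \emph{bounded activity} if $\sup_n\theta_g(n)<\infty$ for each $g\in G$.
\end{defn}

By (\ref{eq:cocycle}) we have $\theta_{gh}\le\theta_g+\theta_h$ and $\theta_{g^{-1}}=\theta_g$, so bounds on the activity can be checked on generators.

Fix $G\le\Aut(T)$. We write $\St(v)$ and $\St(\xi)$ for the stabilizers in $G$ of a vertex and of a ray, and $\St(n)$ for the kernel of the action on $V_n$. For $W\subseteq\partial T$, let $R(W)$ be the group of elements of $G$ acting trivially outside $W$. Set
\[R(v)=R([v]),\qquad M(v)=R(\partial T\setminus[v]),\qquad N_n=\prod_{v\in V_n}R(v)'.\]
Thus $M(v)$ consists of the elements acting trivially on $[v]$, and $N_n$ is normal in $G$.

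\begin{defn}
The group $G$ is \emph{level-transitive} if it is transitive on each $V_n$. A level-transitive group is \emph{weakly branch} if $R(v)\ne1$ for all $v$, and \emph{branch} if $\prod_{v\in V_n}R(v)$ has finite index for all $n$. An infinite group is \emph{just-infinite} if all its proper quotients are finite.
\end{defn}

Suppose $G$ is weakly branch. If $r\in R(v)$ moves a vertex $u$ below $v$, then $r$ commutes with no nontrivial element of $R(u)$. Hence $R(v)'\ne1$ for all $v$, and since $N_n\ge N_m$ for $m\ge n$, every $N_n$ is infinite. Also, $R(v)$ has no fixed point in $[v]$: its fixed points there form a proper closed subset invariant under $\St(v)$, which acts minimally on $[v]$. This is the hypothesis of \cite[Theorem 1.2(ii)]{Zh}, which therefore gives the following. We write $\Fix(H)$ for the set of rays fixed by $H$.

\begin{thm}[Zheng]\label{thm:Zheng}
Let $\Theta$ be an ergodic IRS of a countable weakly branch group. Then for $\Theta$-almost every $H$, each $\xi\in\partial T\setminus\Fix(H)$ satisfies $R(\xi_n)'\le H$ for some $n$.
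\end{thm}

Now suppose that $G$ is countable and has bounded activity. For $g\in G$ let
\[\Sigma_g=\{\xi\in\partial T:g|_{\xi_n}\ne1\text{ for all }n\}.\]
This set has at most $\sup_n\theta_g(n)$ elements. We call $\xi$ \emph{regular} if it lies in no $\Sigma_g$. All but countably many rays are regular, so the regular rays are dense. For regular $\xi$, the stabilizer is an increasing union
\begin{equation}\label{eq:regular}
\St(\xi)=\bigcup_nM(\xi_n).
\end{equation}

Here is the precise form of Theorem \ref{thm:main}. For $H\le G$ define
\[U_n(H)=\{v\in V_n:R(v)'\le H\},\qquad H_n=H\cap R([U_n(H)]).\]
The sets $[U_n(H)]$, and hence the groups $H_n$, increase with $n$. Each map $H\mapsto H_n$ is Borel and commutes with conjugation.

\begin{thm}\label{thm:precise}
Let $G$ be a finitely generated weakly branch group of bounded activity.
\begin{enumerate}[(i)]
\item For every $H\le G$ and every $n$, the subgroup $H_n$ is separable in $G$.
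\item If $\Theta$ is an ergodic IRS of $G$, then $H=\bigcup_nH_n$ for $\Theta$-almost every $H$.
\end{enumerate}
\end{thm}

Indeed, by (i) and Lemma \ref{lem:separable} the image of $\Theta$ under $H\mapsto H_n$ is co-sofic, and by (ii) these images converge to $\Theta$. So every ergodic IRS, and hence every IRS, is co-sofic. Together with Theorem \ref{thm:BLT} this gives Theorem \ref{thm:main}.

\section{The proof of Theorem \ref{thm:precise}}\label{sec:proof}

We begin with the main technical lemma, which says that the stabilizer of a regular ray is maximal up to finite index. It requires no transitivity.

\begin{lemm}\label{lem:cuts}
Let $G\le\Aut(T)$ be finitely generated and of bounded activity, and let $\xi$ be regular.
\begin{enumerate}[(i)]
\item If $\St(\xi)\le L\le G$, then either $L$ has finite index in $G$ or the orbit $L\xi$ is finite.
\item If $N\trianglelefteq G$ and $N\xi$ is infinite, then $NM(\xi_n)$ has finite index in $G$ for all large $n$.
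\end{enumerate}
\end{lemm}

\begin{proof}
(i): Let $S$ be a finite symmetric generating set and put $c=\sup_n\sum_{s\in S}\theta_s(n)$. Let $Y_n$ be the finite set of rays in $G\xi$ which agree with $\xi$ after the $n$th coordinate. Since $\xi$ is regular, these sets increase to $G\xi$. If $\eta\in Y_n$ and $s\eta\notin Y_n$, then $s|_{\eta_n}\ne1$. As $\eta\in Y_n$ is determined by $\eta_n$, we get
\[\sum_{s\in S}|sY_n\,\Delta\,Y_n|\le2c.\]
Let $\pi\colon G\xi\to G/L$ be the equivariant map $g\xi\mapsto gL$, and put $m(y)=|Y_n\cap\pi^{-1}(y)|$. Then $m(s^{-1}y)=|sY_n\cap\pi^{-1}(y)|$, so
\[\sum_{s\in S}\sum_{y\in G/L}|m(s^{-1}y)-m(y)|\le2c.\]
Suppose $G/L$ is infinite. Then $m$ vanishes at some coset. Summing along a simple path from $L$ to this coset in the Schreier graph gives $|Y_n\cap L\xi|=m(L)\le2c$. This holds for all $n$, so $|L\xi|\le2c$.

(ii): By (i), the group $L=N\St(\xi)$ has finite index, and so it is finitely generated. By (\ref{eq:regular}) it is the increasing union of the groups $NM(\xi_n)$, and therefore equals $NM(\xi_n)$ for large $n$.
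\end{proof}

To apply this we need to know where a subgroup has infinite orbits. For $N\le\Aut(T)$ set
\[W(N)=\{\xi\in\partial T:N\xi\text{ is infinite}\}.\]

\begin{lemm}\label{lem:orbits}
Let $G$ be level-transitive and let $N\le G$ be almost normal. Then $W(N)$ is clopen, and $N\cap\St(n)\le R(W(N))$ for large $n$. In particular $N$ is finite if $W(N)=\varnothing$, and $W(N)=\partial T$ if $N$ is infinite and normal.
\end{lemm}

\begin{proof}
The normalizer $K$ of $N$ has at most $[G:K]$ orbits on each level, so the number of these orbits is constant from some level $n_0$ on. Let $O\subseteq V_{n_0}$ be a $K$-orbit. For $n\ge n_0$, the group $K$ is transitive on the vertices of $V_n$ below $O$. Hence all $N$-orbits of such vertices have the same size $k_n$. The sequence $k_n$ is nondecreasing, and $|N\xi|=\sup_nk_n$ for all $\xi\in[O]$. Thus $W(N)$ is a union of sets $[O]$.

If $k_n$ is bounded, it is eventually constant. Then for large $n$, an element of $N$ fixing a vertex of $V_n$ below $O$ fixes all descendants of that vertex. So $N\cap\St(n)$ acts trivially on $[O]$. The last assertions follow, since $W(N)$ is $G$-invariant when $N$ is normal.
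\end{proof}

\begin{prop}\label{prop:quotients}
Let $G$ be finitely generated, level-transitive and of bounded activity. If $N\trianglelefteq G$ is infinite, then $G/N$ is virtually nilpotent.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:orbits} and \ref{lem:cuts}(ii), there is an $n$ such that $NM(v)$ has finite index for one $v\in V_n$, and hence, by conjugation, for all of them. List $V_n=\{v_1,\dots,v_k\}$ and put $M_i=M(v_i)\cap\St(n)$. Each $M_i$ is normal in $\St(n)$, so
\[[\,\cdots[[M_1,M_2],M_3],\dots,M_k]\le M_1\cap\dots\cap M_k=1.\]
The group $Q=\bigcap_i(M_iN/N)$ has finite index in $G/N$. The $k$th term of its lower central series lies in the image of the commutator above, so $Q$ is nilpotent.
\end{proof}

The other ingredient is probabilistic. Let $\supp(g)$ be the closure of the set of rays moved by $g$.

\begin{lemm}\label{lem:support}
Let $G$ be countable, level-transitive and of bounded activity, and let $\Theta$ be an IRS of $G$. Then for $\Theta$-almost every $H$ we have $\supp(h)\cap\Fix(H)=\varnothing$ for all $h\in H$.
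\end{lemm}

\begin{proof}
A point of $\supp(g)$ which is fixed by $g$ lies in the finite set $\Sigma_g$. So it suffices to show, for each fixed $g\in G$ and $\xi\in\supp(g)$, that the event
\[\Omega=\{H:g\in H\le\St(\xi)\}\]
is null. By invariance and level-transitivity, $p_n=\Theta(\{H:H\le\St(v)\})$ does not depend on $v\in V_n$. The numbers $p_n$ decrease to a limit $p$, and $\Theta(\{H:H\le\St(\eta)\})=p$ for \emph{every} ray $\eta$.

Given $n$, choose $\eta\in[\xi_n]$ with $g\eta\ne\eta$. Each $H\in\Omega$ is contained in $\St(\eta_n)=\St(\xi_n)$ but not in $\St(\eta)$. Hence $\Theta(\Omega)\le p_n-p$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
(i): Write $U=U_n(H)$ and $N_n=N^+N^-$, where $N^+=\prod_{v\in U}R(v)'$ and $N^-=\prod_{v\in V_n\setminus U}R(v)'$. Then $N^+\le H_n\le R([U])$ and $N^-\cap R([U])=1$. Consequently
\[H_nN_n\cap R([U])=H_nN^-\cap R([U])=H_n.\]
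Since $N_n$ is an infinite normal subgroup, $G/N_n$ is virtually nilpotent by Proposition \ref{prop:quotients}. By Mal'cev's theorem, $H_nN_n$ is separable in $G$. The group $R([U])$ is an intersection of vertex stabilizers, so it is separable as well. Hence $H_n$ is separable.

(ii): Let $H$ satisfy the conclusions of Theorem \ref{thm:Zheng} and Lemma \ref{lem:support}, and let $h\in H$. The compact set $\supp(h)$ is disjoint from $\Fix(H)$, so it is covered by the increasing open sets $[U_n(H)]$. It therefore lies in one of them, and $h\in H_n$ for that $n$.
\end{proof}

\section{Applications of Theorem \ref{thm:main}}\label{sec:applications}

Groups generated by bounded automata have bounded activity, and they are amenable by Bartholdi--Kaimanovich--Nekrashevych \cite{BKN}. The Grigorchuk groups $G_\omega$, for $\omega\in\{0,1,2\}^{\bN}$, have bounded activity. They are virtually abelian when $\omega$ is eventually constant, and are branch groups of subexponential growth otherwise \cite{G84,BGS}. By Lemma \ref{lem:separable}(i), finitely generated virtually abelian groups have only co-sofic IRS's. So we obtain the following; part (ii) was proved in \cite{Zh} for an uncountable set of parameters $\omega$.

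\begin{cor}
The following groups are permutation stable:
\begin{enumerate}[(i)]
\item every weakly branch group generated by finitely many bounded automata;
\item every Grigorchuk group $G_\omega$.
\end{enumerate}
\end{cor}

We turn to Theorem \ref{thm:img}. Let $f$ be a polynomial of degree $d\ge2$ whose post-critical set $P\subseteq\bC$ is finite, and fix $t\in\bC\setminus P$. The sets $V_n=f^{-n}(t)$ are the levels of a rooted tree, in which the parent of $x$ is $f(x)$. The group $\IMG(f)$ is the image of the monodromy action of $\pi_1(\bC\setminus P,t)$ on this tree. It is finitely generated, and a loop around infinity gives an element $\tau$ acting as a single cycle on each level. For a suitable labelling of the tree, $\IMG(f)$ is generated by bounded automata \cite[Theorem 6.10.8]{Nek}. So it is amenable and has bounded activity. Theorem \ref{thm:img} thus follows from Theorem \ref{thm:main}, the remark above on virtually abelian groups, and the next proposition, which is due to Bartholdi--Nekrashevych \cite{BN} when $d=2$.

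\begin{prop}\label{prop:weakly branch}
The group $\IMG(f)$ is virtually abelian or weakly branch.
\end{prop}

The proof uses the following result of Zieve--M\"uller \cite[Theorem 1.4]{ZM}; see also \cite{Pak}. Powers denote iterates, and $T_d$ is the Chebyshev polynomial.

\begin{thm}\label{thm:ZM}
Suppose that $f$ is not affinely conjugate to $z^d$ or $\pm T_d$. If $f^n=r\circ s$ for polynomials $r,s$, then there are polynomials $r_0,s_0$ and integers $i,j,k\ge0$, with $k\le\log_2(d+2)$, such that
\[r=f^i\circ r_0,\qquad s=s_0\circ f^j,\qquad r_0\circ s_0=f^k.\]
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:weakly branch}]
Assume that $G=\IMG(f)$ is not virtually abelian. Then $f$ is not conjugate to $z^d$ or $\pm T_d$, for which $G$ is cyclic or dihedral. For a vertex $v\in V_n$ put $G_v=\{g|_v:g\in\St(v)\}$. This group is finitely generated, level-transitive and of bounded activity. It is not virtually abelian, because $\St(n)$ embeds in a product of copies of $G_v$. Let
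\[\cW=\{W(N):N\le G\text{ is almost normal}\}.\]
By Lemma \ref{lem:orbits} this is a family of clopen sets, and $R(W)\ne1$ for each nonempty $W\in\cW$. The family is $G$-invariant and contains $\partial T$.

\emph{Step 1: $\cW$ is closed under intersections.}
Let $A,B\le G$ be almost normal. We show that $W(A)\cap W(B)\subseteq W(A\cap B)$, the other inclusion being clear. Choose a finite index subgroup $K$ normalizing both. Intersecting $A$ and $B$ with $K$ does not change $W(A)$ or $W(B)$, so we may assume that $A,B\trianglelefteq K$.

Let $\xi\in W(A)\cap W(B)$ be regular. By Lemma \ref{lem:cuts}(ii) applied to $K$, there is a vertex $u=\xi_n$ such that $A(M(u)\cap K)$ and $B(M(u)\cap K)$ have finite index in $G$. Hence the images of $A\cap\St(u)$ and $B\cap\St(u)$ in $G_u$ have finite index, and they both contain a finite index normal subgroup $L$ of $G_u$. Since $[A,B]\le A\cap B$, the image of $A\cap B\cap\St(u)$ contains $L'$. If $L'$ were finite, the residually finite group $G_u$ would be virtually abelian. So $L'$ is an infinite normal subgroup of $G_u$, and all its orbits on the boundary are infinite by Lemma \ref{lem:orbits}. Thus $\xi\in W(A\cap B)$. The regular rays are dense and the sets involved are clopen, so the inclusion follows.

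Consider the members of $\cW$ which are unions of cylinders of level $n$. By Step 1 and level-transitivity, the minimal nonempty ones form a $G$-invariant partition $\cP_n$ of $\partial T$, and every other one is a union of blocks of $\cP_n$. In particular $\cP_{n+1}$ refines $\cP_n$.

\emph{Step 2: $|\cP_n|\to\infty$.}
Otherwise the partitions stabilize, and there is an $n$ such that every member of $\cW$ is a union of cylinders of level $n$. Fix $v\in V_n$ and put $\Gamma=G_v$. An almost normal subgroup $N$ of $\Gamma$ has an almost normal preimage in $G$, so $W(N)$ is either empty or the whole boundary of the subtree. For the rest of this step, stabilizers and the groups $M(u)$ are taken in $\Gamma$. Each $M(u)$ is almost normal and acts trivially on $[u]$. Hence $W(M(u))=\varnothing$, and $M(u)$ is finite.

Let $F$ be the set of elements of $\Gamma$ which have finite order and finitely many conjugates. By Dicman's lemma \cite[14.5.7]{Rob}, $F$ is a locally finite normal subgroup. It contains every $M(u)$, and so it contains $\St(\xi)$ for a regular ray $\xi$. As $\Gamma$ is infinite and finitely generated, $F$ has infinite index. By Lemma \ref{lem:cuts}(i) the orbit $F\xi$ is finite, and by Lemma \ref{lem:orbits} so is $F$. The section $\tau_0$ of $\tau^{d^n}$ at $v$ lies in $\Gamma$ and has only infinite orbits on the boundary. By Lemma \ref{lem:cuts}(i) again, $F\langle\tau_0\rangle$ has finite index in $\Gamma$. So $\Gamma$ is virtually cyclic, a contradiction.

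\emph{Step 3: $G$ is weakly branch.}
View $\cP_n$ as a system of blocks for the monodromy group of $f^n$ on $f^{-n}(t)$. By Ritt's correspondence between such systems and decompositions (see \cite[Section 2]{ZM}), we can write $f^n=r\circ s$ with polynomials $r,s$, so that $\deg r=|\cP_n|$ and the blocks are fibers of $s$. In the notation of Theorem \ref{thm:ZM}, we have $r_0\circ s=f^{k+j}=f^{n-i}$. Thus each block lies in a fiber of $f^{n-i}$, that is, below a single vertex of level $i$. Moreover $|\cP_n|\le d^{i+k}$ with $k$ bounded, so $i\to\infty$ as $n\to\infty$ by Step 2. Each block $W$ has $R(W)\ne1$. Hence $R(v)\ne1$ for vertices $v$ of arbitrarily large level, and by level-transitivity for all vertices.
\end{proof}

\section{The proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $X=\{0,1,\dots,6\}$ and let $T$ be the tree of words over $X$. The group $E=\Alt(X)$ acts on $T$ by permuting the first letter. We write $v*g$ for the automorphism which acts as $g$ below $v$ and trivially elsewhere. Let $E_n=\langle v*e:|v|<n,\ e\in E\rangle$ be the $n$-fold iterated wreath product of $E$.

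The idea is to let a group with a non-separable normal subgroup act along a very thin Cantor set. A suitable random closed set will meet this Cantor set while avoiding every ray that the group moves. The group is a variant of an example of P.~Hall \cite{Hall}.

\begin{lemm}\label{lem:Hall}
There are a finitely generated, perfect, virtually solvable group $\Lambda$, a finitely generated normal subgroup $A\trianglelefteq\Lambda$, an element $z\in\Lambda\setminus A$, and homomorphisms $\sigma_j\colon\Lambda\to E_{D_j}$ for $j\ge1$, such that:
\begin{enumerate}[(i)]
\item every finite index subgroup of $\Lambda$ containing $A$ contains $z$;
\item the kernels of the $\sigma_j$ decrease and have trivial intersection.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Delta$ be the solvable group of matrices
\[\begin{pmatrix}1&a&c\\0&4^k&b\\0&0&1\end{pmatrix},\qquad a,b,c\in\bZ[1/2],\quad k\in\bZ.\]
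It is generated by $\operatorname{diag}(1,4,1)$ and the elementary matrices $e_{12}(1)$ and $e_{23}(1)$. The subgroup $Z=e_{13}(\bZ[1/2])$ is central and lies in $\Delta'$. For each of the three generators $s$, let $\hat s\in\Delta^X$ be $s$ in coordinate $0$ and trivial elsewhere. Let $\Lambda\le\Delta^X\rtimes E$ be generated by $E$ and its conjugates by the three elements $\hat s$. It is generated by four finite perfect groups, so it is finitely generated and perfect.

For $y\ne0$, the commutators $[\hat s,e]$ with $e(0)=y$ generate a subgroup of $\Lambda\cap\Delta^X$ which is supported on the coordinates $0,y$ and projects onto $\Delta$ in coordinate $0$. Taking the commutator of these subgroups for $y=1$ and $y=2$, and conjugating by $E$, we see that $\Lambda\ge(\Delta')^X\ge Z^X$. Put $A=e_{13}(\bZ)^X$ and take any $z\in Z^X\setminus A$. Then $A$ is normal in $\Lambda$. The group $Z^X/A$ is divisible and so has no proper subgroup of finite index. This gives (i).

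The reduction of $\Delta$ modulo $3^j$ is a finite $3$-group. It embeds in an iterated wreath product of cyclic groups of order $3$, and hence in some $E_D$. This induces a homomorphism $\Delta^X\rtimes E\to E_D^X\rtimes E=E_{D+1}$. Its restriction $\sigma_j$ to $\Lambda$ satisfies (ii).
\end{proof}

\subsection{The group}
We choose parameters recursively for $j=1,2,\dots$. Put
\[k_j=2^{l_1+\dots+l_{j-1}},\qquad q_j=2^{-j-2}\,k_j^{-1}\,7^{-D_j},\]
and then choose positive integers $l_j$ and $w_j$ so large that
\begin{equation}\label{eq:parameters}
k_j(1-q_j)^{2^{l_j}}\le2^{-j-2},\qquad\varphi(n)\ge k_j7^{\,l_j+1+D_j}\quad\text{for all }n\ge w_j.
\end{equation}
Let $n_0=0$ and $n_j=n_{j-1}+w_j+l_j+1+D_j$. Define sets of words $K_j$, $K^j$ and a word $b_j$ by
\[K_j=0^{w_j}\{0,1\}^{l_j}0^{D_j+1},\qquad K^j=K_1\cdots K_j\subseteq X^{n_j},\qquad b_j=0^{w_j+l_j}2.\]
Here $K^0$ consists of the empty word, and $|K^{j-1}|=k_j$. For $\lambda\in\Lambda$ and $j\ge0$, set
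\[\lambda^{(j)}=\prod_{i>j}\ \prod_{y\in K_{j+1}\cdots K_{i-1}}(yb_i)*\sigma_i(\lambda).\]
Each word $yb_i$ is a word in $\{0,1\}$ followed by the letter $2$, so the factors have disjoint supports. By Lemma \ref{lem:Hall}(ii), the map $\lambda\mapsto\lambda^{(j)}$ is an injective homomorphism. We denote the images of $\Lambda$ and $A$ by $\Lambda^{(j)}$ and $A^{(j)}$, and identify $\lambda$ with $\lambda^{(0)}$. For $i\ge j$ and $v\in X^{n_i-n_j}$ we have
\begin{equation}\label{eq:sections}
\lambda^{(j)}|_v=\begin{cases}\lambda^{(i)}&\text{if }v\in K_{j+1}\cdots K_i,\\1&\text{otherwise.}\end{cases}
\end{equation}

For $e\in E$, let $\tilde e$ be the automorphism defined recursively by $\tilde e=(5*\tilde e)(6*e)$. These automorphisms form a group $\tilde E\cong E$ fixing the ray $\rho=555\cdots$. Our group is $G=G_0$, where
\[G_j=\langle E,\tilde E,\Lambda^{(j)}\rangle.\]
The proof of the next lemma uses a commutator argument in the style of P.~M.~Neumann \cite{Neu}.

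\begin{lemm}\label{lem:branch}
The group $G$ is a finitely generated just-infinite branch group, and $\theta_g(n)=O(\varphi(n))$ for every $g\in G$.
\end{lemm}

\begin{proof}
Elements of $E$ and $\tilde E$ have activity at most $2$. Let $\lambda\in\Lambda$. We have $\theta_\lambda(n)\le1$ for $n\le w_1$. If $n_{j-1}+w_j<n\le n_j$, then all nontrivial sections of $\lambda$ on level $n$ lie below $K^{j-1}0^{w_j}$. If $n_j\le n\le n_j+w_{j+1}$, they lie in $K^j0^{n-n_j}$. In both cases $\theta_\lambda(n)\le k_j7^{\,l_j+1+D_j}\le\varphi(n)$. This proves the bound on the activity.

Put $B=\langle E,\tilde E\rangle$, and choose $\sigma\in E$ with $\sigma(5)=5$ and $\sigma(6)=4$. Then $[\tilde e_1,\sigma\tilde e_2\sigma^{-1}]=5*[\tilde e_1,\tilde e_2]$. As $E$ is perfect, $B$ contains $5*\tilde E$, and therefore also $6*E$. Conjugating by $E$ and using induction, we get $v*B\le B$ for every word $v$. In particular $G$ contains every $E_n$, and it is level-transitive.

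Fix $j\ge1$. Each $\lambda\in\Lambda$ is the product of an element of $E_{n_j}$ and $\bar\lambda=\prod_{v\in K^j}v*\lambda^{(j)}$. So $\bar\lambda\in G$. Let $g\in E_{n_j}$ apply the $3$-cycle $(1\,3\,4)$ to each of the first $n_j$ letters. Then $gK^j\cap K^j=\{0^{n_j}\}$, and hence
\[[\bar\lambda,g\bar\mu g^{-1}]=0^{n_j}*[\lambda,\mu]^{(j)}\qquad(\lambda,\mu\in\Lambda).\]
Since $\Lambda$ is perfect, it follows that $v*G_j\le G$ for all $v\in X^{n_j}$. Conversely, all sections of elements of $G$ on level $n_j$ lie in $G_j$. The group $G_j$ is perfect, being generated by perfect groups. Therefore
\[\St(n_j)=\prod_{v\in X^{n_j}}v*G_j=N_{n_j}.\]
So $G$ is branch. Every nontrivial normal subgroup of a branch group contains some $N_n$ (see the proof of \cite[Theorem 4]{G00}), so $G$ is just-infinite.
\end{proof}

We record the form of the deep sections of elements of $G$. If $g\in G$ and $\eta\notin G\rho$, then
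\begin{equation}\label{eq:germs}
g|_{\eta_{n_j}}\in\Lambda^{(j)}\quad\text{for all large }j.
\end{equation}
This holds for the generators, by (\ref{eq:sections}) and because $\tilde e$ has a trivial section along every ray other than $\rho$. It passes to products by (\ref{eq:cocycle}).

\subsection{Amenability}
We use the following criterion of Juschenko--Nekrashevych--de la Salle. For a groupoid $\cH$ of germs of homeomorphisms, $[[\cH]]$ denotes the group of homeomorphisms all of whose germs lie in $\cH$.

\begin{thm}[{\cite[Theorem 3.1]{JNS}}]\label{thm:JNS}
Let $G$ be a finitely generated group of homeomorphisms of a topological space, and let $\cH$ be a groupoid of germs of homeomorphisms of that space. Assume that:
\begin{enumerate}[(a)]
\item $[[\cH]]$ is amenable;
\item each $g\in G$ has only finitely many germs outside $\cH$;
\item the orbital Schreier graph of $G$ is recurrent at each point where some $g\in G$ has a germ outside $\cH$;
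\item the group of germs of the stabilizer in $G$ of each point is amenable.
\end{enumerate}
Then $G$ is amenable.
\end{thm}

\begin{lemm}\label{lem:amenable}
The group $G$ is amenable.
\end{lemm}

\begin{proof}
Let $\Gamma_j=(\Lambda^{(j)})^{X^{n_j}}\rtimes\Sym(X^{n_j})$ act on $\partial T$ in the natural way. By (\ref{eq:sections}) these virtually solvable groups increase with $j$, so their union $\Gamma$ is amenable. Let $\cH$ be the groupoid of germs of $\Gamma$. By compactness $[[\cH]]=\Gamma$, which gives (a). The only germs of generators of $G$ outside $\cH$ are germs of elements of $\tilde E$ at $\rho$. This gives (b), and shows that (c) concerns only the orbit $G\rho$.

Let $Y_j=X^{n_j}\rho$, for $j\ge1$. This finite set is preserved by $E$, and also by $\Lambda$, because $\Lambda^{(j)}$ fixes $\rho$. The only point that $\tilde E$ can move out of $Y_j$ is $5^{n_j-1}6\rho$, and its images lie in $Y_{j+1}$. Thus $G\rho=\bigcup_jY_j$, and the edge boundaries of the sets $Y_j$ are pairwise disjoint cuts of bounded size. The Nash-Williams criterion gives (c).

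At a point outside $G\rho$, the group of germs is a subquotient of $\Gamma$. If $\eta\in G\rho$ and $g$ is a generator, then $g|_{\eta_n}\in\tilde E$ for all large $n$, because $\eta$ ends in $555\cdots$. By (\ref{eq:cocycle}) the same holds for all $g\in G$. Since $\tilde e|_5=\tilde e$, the group of germs at $\rho$ is the finite group $\tilde E$. This gives (d).
\end{proof}

\subsection{An IRS which is not co-sofic}
For $\eta\notin G\rho$ define
\[S(\eta)=\{g\in\St(\eta):g|_{\eta_{n_j}}\in A^{(j)}\text{ for all large }j\}.\]
This is a subgroup by (\ref{eq:cocycle}). For $g\in S(\eta)$, $h\in G$ and $v=\eta_{n_j}$, we have $(hgh^{-1})|_{h(v)}=h|_v\,g|_v\,(h|_v)^{-1}$. Since $A$ is normal in $\Lambda$, (\ref{eq:germs}) shows that
\begin{equation}\label{eq:equivariance}
hS(\eta)h^{-1}=S(h\eta).
\end{equation}

We now run percolation on $T$. For each $j\ge1$, declare every vertex of level $n_j$ \emph{open} with probability $q_j$, all choices being independent. Let
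\[C=\{\eta\in\partial T:\eta_{n_j}\text{ is open for all }j\ge1\}.\]
This is a random closed set whose law is $\Aut(T)$-invariant. (For invariant random closed sets and the IRS's fixing them, see Bencs--T\'oth \cite{BT}.) A given ray lies in $C$ with probability $\prod_jq_j=0$, so almost surely $C$ misses the countable set $G\rho$. We may therefore define
\[H(C)=\bigcap_{\eta\in C}S(\eta),\]
with $H(\varnothing)=G$.

To check measurability, fix $g\in G$. By (\ref{eq:sections}), if $g|_{\eta_{n_j}}\in A^{(j)}$ for one $j$, then this holds for all larger $j$. So the rays with this property form an open set $O_g$. We have $g\in H(C)$ exactly when $C\subseteq O_g$ and $C\subseteq\Fix(g)$, and these are Borel conditions on $C$. By (\ref{eq:equivariance}), the law $\Theta$ of $H(C)$ is an IRS of $G$.

\begin{lemm}\label{lem:percolation}
We have $\Theta(\{H:A\le H,\ z\notin H\})\ge1/2$.
\end{lemm}

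\begin{proof}
For $j\ge1$ consider two events:
\begin{itemize}
\item some vertex in $K^{j-1}b_jX^{D_j}$ is open;
\item some vertex in $K^{j-1}$ has no open descendant in $K^j$.
\end{itemize}
The first has probability at most $k_j7^{D_j}q_j=2^{-j-2}$. The second has probability at most $k_j(1-q_j)^{2^{l_j}}\le2^{-j-2}$, by (\ref{eq:parameters}). So with probability at least $1/2$, neither event occurs for any $j$. Suppose that this is the case.

Then $C$ avoids all the cylinders $[yb_j]$ with $y\in K^{j-1}$, so $\Lambda$ fixes $C$ pointwise. By (\ref{eq:sections}), all sections of elements of $A$ on level $n_j$ lie in $A^{(j)}$. Hence $A\le H(C)$. On the other hand, by choosing open descendants one after another we find $\eta\in C$ with $\eta_{n_j}\in K^j$ for all $j$. Then $z|_{\eta_{n_j}}=z^{(j)}\notin A^{(j)}$ for all $j$, so $z\notin H(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
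By Lemmas \ref{lem:branch} and \ref{lem:amenable}, $G$ is a finitely generated, amenable, just-infinite branch group with the required activity. A finite index subgroup of $G$ meets $\Lambda$ in a finite index subgroup of $\Lambda$. So by Lemma \ref{lem:Hall}(i), it contains $z$ whenever it contains $A$. By Lemmas \ref{lem:percolation} and \ref{lem:separable}(ii), $\Theta$ is not co-sofic. By Theorem \ref{thm:BLT}, $G$ is not permutation stable.
\end{proof}

The argument shows that $\Theta$ is not a limit of any probability measures on finite index subgroups, invariant or not. By a theorem of Willis \cite[Theorem 1.4]{Wil}, $G$ is therefore not even very flexibly stable.

\begin{thebibliography}{99}
\bibitem{AGV} M. Ab\'ert, Y. Glasner and B. Vir\'ag, \emph{Kesten's theorem for invariant random subgroups}, Duke Math. J. 163 (2014).
\bibitem{AP} G. Arzhantseva and L. P\u aunescu, \emph{Almost commuting permutations are near commuting permutations}, J. Funct. Anal. 269 (2015).
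\bibitem{AL} N. Atar and A. Levit, \emph{Invariant random subgroups of the finitary special linear group over a finite field}, arXiv:2611.03960.
\bibitem{BGS} L. Bartholdi, R. Grigorchuk and Z. \v Suni\'c, \emph{Branch groups}, Handbook of Algebra, Vol. 3, North-Holland, 2003.
\bibitem{BKN} L. Bartholdi, V. Kaimanovich and V. Nekrashevych, \emph{On amenability of automata groups}, Duke Math. J. 154 (2010).
\bibitem{BN} L. Bartholdi and V. Nekrashevych, \emph{Iterated monodromy groups of quadratic polynomials, I}, Groups Geom. Dyn. 2 (2008).
\bibitem{BV} L. Bartholdi and B. Vir\'ag, \emph{Amenability via random walks}, Duke Math. J. 130 (2005).
\bibitem{BLT} O. Becker, A. Lubotzky and A. Thom, \emph{Stability and invariant random subgroups}, Duke Math. J. 168 (2019).
\bibitem{BT} F. Bencs and L. M. T\'oth, \emph{Invariant random subgroups of groups acting on rooted trees}, Trans. Amer. Math. Soc. 374 (2021).
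\bibitem{Br} H. Bradford, \emph{Groups with arbitrarily poor permutation stability}, arXiv:2604.14903.
\bibitem{Fr} D. Francoeur, \emph{On maximal subgroups of infinite index in branch and weakly branch groups}, J. Algebra 560 (2020).
\bibitem{GR} L. Glebsky and L. M. Rivera, \emph{Almost solutions of equations in permutations}, Taiwanese J. Math. 13 (2009).
\bibitem{G84} R. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).
\bibitem{G00} R. Grigorchuk, \emph{Just infinite branch groups}, New Horizons in pro-$p$ Groups, Birkh\"auser, 2000.
\bibitem{GZ} R. Grigorchuk and A. \.Zuk, \emph{On a torsion-free weakly branch group defined by a three state automaton}, Internat. J. Algebra Comput. 12 (2002).
\bibitem{Hall} P. Hall, \emph{The Frattini subgroups of finitely generated groups}, Proc. London Math. Soc. (3) 11 (1961).
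\bibitem{HKE} B. Hayes and S. Kunnawalkam Elayavalli, \emph{Approximate homomorphisms and sofic approximations of orbit equivalence relations}, arXiv:2306.16974.
\bibitem{JNS} K. Juschenko, V. Nekrashevych and M. de la Salle, \emph{Extensions of amenable groups by recurrent groupoids}, Invent. Math. 206 (2016).
\bibitem{LL1} A. Levit and A. Lubotzky, \emph{Infinitely presented permutation stable groups and invariant random subgroups of metabelian groups}, Ergodic Theory Dynam. Systems 42 (2022).
\bibitem{LL2} A. Levit and A. Lubotzky, \emph{Uncountably many permutation stable groups}, Israel J. Math. 251 (2022).
\bibitem{Nek} V. Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.
\bibitem{Neu} P. M. Neumann, \emph{Some questions of Edjvet and Pride about infinite groups}, Illinois J. Math. 30 (1986).
\bibitem{Pak} F. Pakovich, \emph{Polynomial semiconjugacies, decompositions of iterations, and invariant curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017).
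\bibitem{Pet} J. M. Petschick, \emph{Only their cardinality can prevent groups from being quotients of weakly branch groups}, arXiv:2610.21727.
\bibitem{Rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.
\bibitem{Sid} S. Sidki, \emph{Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity}, J. Math. Sci. 100 (2000).
\bibitem{Wil} J. Willis, \emph{Very flexible stability and invariant random subgroups}, arXiv:2612.41133.
\bibitem{Zh} T. Zheng, \emph{On rigid stabilizers and invariant random subgroups of groups of homeomorphisms}, arXiv:1901.04428.
\bibitem{ZM} M. Zieve and P. M\"uller, \emph{On Ritt's polynomial decomposition theorems}, arXiv:0807.3578.
\end{thebibliography}

\end{document}
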